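\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fr}{\mathcal{H}_{\mathcal{C}}^{fr}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

\title[Framed $k$-differentials]{Strata of $k$-differentials with marked horizontal separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected components of the strata of $k$-differentials with a marked horizontal separatrix at each singularity, for every $k$, every genus and every component of the underlying stratum. At a pole of order $k$ we mark instead a logarithm of the $k$-residue. This extends Boissy's classification for $k=1$, and refines it when there are simple poles.

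A primitive nonhyperelliptic component of positive genus is covered by at most two components, with two kinds of exceptions: one-forms whose only poles are two simple poles, and nine strata of quadratic and cubic differentials, which carry an invariant with $k+1$ values.
\end{abstract}

\maketitle

\section{Introduction}

A meromorphic $k$-differential $f(z)\,dz^k$ on a compact Riemann surface gives a flat metric whose holonomy consists of rotations by multiples of $2\pi/k$. A singularity of degree $m\neq -k$ has $|m+k|$ horizontal separatrices, also called prongs. To glue two such surfaces, as one does near the boundary of a stratum \cite{BCGGM,CMZ}, one has to match their separatrices. This raises the question of which choices of separatrices can be deformed into one another.

For $k=1$ the answer is due to Boissy, in \cite{B1} for holomorphic forms and in \cite{B3} for meromorphic ones. For nonhyperelliptic components of holomorphic forms in genus at least five, Calderon and Salter \cite{CS} later computed the whole topological monodromy. For general $k$, marked prongs were used by Chen and Gendron \cite{CG}. The components of the unmarked strata were recently classified by Apisa and Aygun \cite{AA}, whose proof includes the case of two marked singularities in genus one. Here we answer the question for all strata.

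Let $\mu=(m_1,\dots,m_n)$, $n\geq1$, be a list of nonzero integers with sum $k(2g-2)$. Let $\cH^k(\mu)$ be the stratum of $k$-differentials of genus $g$ with labeled singularities $p_1,\dots,p_n$ of these degrees. A \emph{frame} consists of a horizontal separatrix at each $p_i$ with $m_i\neq-k$, and of a logarithm of the $k$-residue at each $p_i$ with $m_i=-k$. For a connected component $\cC$ of $\cH^k(\mu)$, we denote by $\fr$ the space of framed differentials lying over $\cC$. The component is \emph{primitive} if its elements are not powers of differentials of lower order.

Our first theorem concerns positive genus.

\begin{theorem}\label{MT}
Let $k\geq 1$, $g\geq1$, and let $\cC$ be a primitive nonhyperelliptic component of $\cH^k(\mu)$. Outside cases \textup{(A)} and \textup{(B)} below, the following holds.
\begin{itemize}
\item If $k$ is even, or if all the $m_i$ are even, then $\fr$ is connected.
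\item If $k$ and some $m_i$ are odd, then $\fr$ has two components, separated by the invariant $Sp$ of Section~\ref{inv}.
\end{itemize}
The remaining cases are these.
\begin{itemize}
\item[(A)] For the nine strata
\[
\begin{array}{ll}
k=2,\ g=2:& (4,1,-1),\ (3,1,1,-1),\\
k=2,\ g=3:& (7,1),\ (4,4),\ (4,3,1),\ (6,1,1),\ (3,3,1,1),\\
k=3,\ g=2:& (5,1),\ (4,1,1),
\end{array}
\]
$\fr$ has $k+1$ components, separated by the invariant $\Psi$ of Section~\ref{inv}.
\item[(B)] If $k=1$ and the only poles are two simple poles, then the components of $\fr$ are indexed by $\Z$ when all the zeroes are even, and by $\Z\times\Z/2\Z$ otherwise. They are separated by $Sp$ and by the difference of the two logarithms.
\end{itemize}
\end{theorem}

Setting $k=1$ and forgetting the logarithms gives back \cite[Theorem~1.1]{B3}. There the parity invariant is in general lost as soon as there is a simple pole. With the logarithms it survives, and no other invariant appears outside case (B).

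Hyperelliptic components are treated in Theorem~\ref{th:hyp}. In genus zero, strata are connected and Boissy's formula takes the following form.

\begin{theorem}\label{MT0}
Let $\cC=\cH^k(\mu)$ be a primitive stratum of genus zero, and put
\[
N_{ij}=\gcd\big(\{m_i+k,\,m_j+k\}\cup\{m_l\}_{l\neq i,j}\big).
\]
\begin{itemize}
\item If $k$ is even, or if at most two of the $m_i$ are odd, the components of $\fr$ are indexed by $\prod_{i<j}\Z/N_{ij}\Z$.
\item Otherwise they are indexed by $\Z/2\Z\times\prod_{i<j}\Z/N_{ij}\Z$.
\end{itemize}
\end{theorem}

Finally, passing to $d$-th powers multiplies the number of framed components by $d^{n-1}$ (Proposition~\ref{powers}). Every component of every stratum is therefore covered. We do not consider subloci defined by residue conditions.

The proofs rely on the classification of unmarked components, in particular on the preprint \cite{AA}. For $k=1$ and $g\geq2$ they also use \cite{B1,B3}.

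\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{prelim} collects the known results that we use.
\item Section~\ref{framed} defines frames and, following \cite{B3}, turns the problem into the computation of an abelian group $G$.
\item Section~\ref{moves} obtains relations in $G$ by turning around nodal curves.
\item Section~\ref{pos} constructs the invariants, proves Theorem~\ref{MT}, and treats hyperelliptic components.
\item Section~\ref{zero} proves Theorem~\ref{MT0}.
\item Section~\ref{partial} deals with powers and with partial markings.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Strata and winding numbers}
We will use the following result of Schmitt \cite[Proposition~1.2]{S}. Consider the locus in $\mathcal M_{g,n}$ where $K^k(-\sum m_ip_i)$ is trivial; entries $m_i=0$ are allowed. Its Zariski tangent space has codimension $g$, except at $k$-th powers of holomorphic one-forms, where it has codimension $g-1$. This locus is smooth. In particular, the connected components of a stratum are irreducible, of dimension at least $2g-2+n$.

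Let $\gamma$ be an immersed closed curve on $(X,\omega)$ avoiding the singularities. Its \emph{winding number} $w(\gamma)$ is the degree of $t\mapsto\omega(\gamma'(t))\in\C^*$. If $\omega$ is a $d$-th power, then $d$ divides $k$ and all winding numbers. Let $(\alpha_j,\beta_j)$ be a symplectic basis made of simple closed curves. If $k$ is odd and all the $m_i$ are even, the \emph{Arf invariant} is
\[
\sum_j(w(\alpha_j)+1)(w(\beta_j)+1)\mod 2.
\]
If $g=1$, the \emph{rotation number} is $\gcd(w(\alpha_1),w(\beta_1),m_1,\dots,m_n)$. Writing $\omega=f\,dz^k$, it is the largest $r$ such that $f$ is an $r$-th power. Thus it is prime to $k$ when $\omega$ is primitive.

\subsection{Hyperelliptic components}
A component of positive genus is \emph{hyperelliptic} if each of its elements has an involution $\iota$, with quotient $\PP^1$, that preserves $\dv\omega$. If $\iota$ exchanges $s$ pairs of singularities, such differentials depend on at most $2g+s$ parameters. Hence $n-s\leq2$, that is, the singularities form at most two orbits. It follows (see also \cite{CG}) that the component consists of the differentials
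\begin{equation}\label{hypform}
y^2=f(x),\qquad \omega=c\prod_{O}(x-x_O)^{e_O}\Big(\frac{dx}{y}\Big)^k,
\end{equation}
where $f$ has $2g+2$ simple roots and $O$ runs over the orbits. An orbit is either a pair of points of degree $e_O$, or one point of degree $2e_O$ with $f(x_O)=0$.

\subsection{Connected components of the strata}

\begin{theorem}[\cite{B2,B3,CG}]\label{cc1}
In genus one, $\cH^k(\mu)$ has exactly one component of rotation number $r$ for each positive divisor $r$ of $\gcd(\mu)$, except that there is none when $\mu=(r,-r)$.
\end{theorem}

The next statement is \cite[Theorem~1.1]{AA}. For $k\leq2$ it goes back to \cite{KZ,B2,L,CM,CG}.

\begin{theorem}\label{cc2}
Let $g\geq2$. If $k$ is odd and all the $m_i$ are even, then $\cH^k(\mu)$ has two primitive nonhyperelliptic components, with different Arf invariants. Otherwise it has one. The exceptions are as follows.
\begin{enumerate}
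\item There is none if $k=1$ and $\mu$ is $(2)$, $(1,1)$, or has a simple pole as its only pole. There is none if $k=2$ and $\mu$ is $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$.
\item There is only one if $k=1$ and $\mu$ is $(4)$, $(2,2)$, $(4,-2)$ or $(2,2,-2)$, and if $k=3$ and $\mu$ is $(6)$, $(4,2)$ or $(2,2,2)$.
\item There are two if $k=1$, $g\geq3$, the zeroes are even and the poles are two simple poles. They are separated by the Arf invariant of the surface obtained by truncating the two infinite cylinders and gluing them.
\item There are two if $k=2$ and $\mu$ is $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$, $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$ or $(3,3,3,3)$. There are three if $k=3$ and $\mu$ is $(12)$, $(8,4)$ or $(4,4,4)$.
\end{enumerate}
\end{theorem}

We call the strata in (4) \emph{sporadic}. The quadratic strata $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ have primitive hyperelliptic components, so the two theorems give the following fact (see also \cite{GT}).

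\begin{corollary}\label{exist}
Let $k\geq2$ and $g\geq1$. Then $\cH^k(\mu)$ contains a primitive differential, unless $\mu=(1,-1)$, or $k=2$ and $\mu$ is $(4)$ or $(3,1)$.
\end{corollary}

We also record Boissy's result.

\begin{theorem}[\cite{B1,B3}]\label{boissy}
Let $k=1$, $g\geq 2$, and let $\cC$ be nonhyperelliptic. Mark a separatrix at each singularity other than a simple pole. The resulting space has two components if some $m_i\neq-1$ is odd and, in addition, either there is no simple pole or the only poles are two simple poles. In all other cases it is connected.
\end{theorem}

\section{Moduli spaces of framed $k$-differentials}\label{framed}

Put $\kappa_i=m_i+k$. Let $v$ be a nonzero tangent vector at $p_i$, and let $z$ be a coordinate centered at $p_i$ with $\partial_z=v$. Write
\[
\omega=\big(A_i(v)+O(z)\big)z^{m_i}dz^k .
\]
The number $A_i(v)$ depends only on $v$, and $A_i(tv)=t^{\kappa_i}A_i(v)$.

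\begin{definition}
A \emph{frame at $p_i$} is a connected component of the set of pairs $(v,\lambda)$ with $\lambda\in\C$ and $A_i(v)=e^{2\pi\imath\lambda}$. A frame on $(X,\omega)$ is a choice of a frame at each $p_i$.
\end{definition}

If $\kappa_i\neq0$, a frame at $p_i$ contains exactly one pair $(v,0)$, and $v$ is the direction of a horizontal separatrix. If $\kappa_i=0$, then $A_i$ is the $k$-residue and the frame is a logarithm of it. In both cases the map $\delta_i:(v,\lambda)\mapsto(v,\lambda+1)$ generates a simply transitive action of $\Z/\kappa_i\Z$. So $\fr\to\cC$ is an orbifold covering with group
\[
Hor=\prod_i\Z/\kappa_i\Z.
\]
As in \cite{B3}, let $Mon\subset Hor$ be its monodromy group. Then
\[
G=G(\cC)=Hor/Mon
\]
acts simply transitively on the set of components of $\fr$.

\begin{lemma}\label{loops}
The preimage $\Lambda(\cC)\subset\Z^n$ of $Mon$ consists of the vectors $(\deg A_i(v_i))_i$ associated with families in $\cC$ over a circle, endowed with continuous nonzero tangent vectors $v_i$ at the $p_i$.
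\end{lemma}

\begin{proof}
Such vectors $v_i$ exist for any family over a circle. Following a frame $(v_i,\lambda_i)$ around the circle adds $\deg A_i(v_i)$ to $\lambda_i$. Giving $v_i$ an extra turn changes this degree by $\kappa_i$.
\end{proof}

For $I\subset\{1,\dots,n\}$, write $\delta_I=\sum_{i\in I}\delta_i$ and $m_I=\sum_{i\in I}m_i$. The family $e^{2\pi\imath t}\omega$ shows that $\rho=\sum_i\delta_i$ lies in $Mon$. From now on, relations between the $\delta_i$ are understood in $G$. Thus $\kappa_i\delta_i=0$ and $\delta_{I^c}=-\delta_I$. The relations that we aim for are
\begin{equation}\tag{$R_I$}
\delta_I=0\ \text{ if $m_I$ is even},\qquad 2\delta_I=0\ \text{ if $m_I$ is odd}.
\end{equation}
Since $\sum m_i$ is even, $(R_I)$ and $(R_{I^c})$ are equivalent. They hold when $I$ is empty.

\begin{lemma}\label{enough}
If $k$ or $m_i$ is even, then $(R_{\{i\}})$ implies $\delta_i=0$. If $(R_I)$ holds whenever $|I|\leq2$, then $|G|\leq2$.
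\end{lemma}

\begin{proof}
If $k$ is even and $m_i$ is odd, then $\kappa_i$ is odd, which gives the first claim. Under the second hypothesis, the $\delta_i$ with $m_i$ even vanish, and the others are all equal and killed by $2$.
\end{proof}

\section{Elementary moves}\label{moves}

\subsection{Smoothing a curve with two components}
Let $(X^+,\omega^+)$ and $(X^-,\omega^-)$ be connected $k$-differentials, neither of which is the $k$-th power of a holomorphic one-form. Suppose that $X^-$ carries points $p_i$, $i\in I$, and $X^+$ carries points $p_i$, $i\notin I$, of degrees $m_i$. Suppose that there are further points $q_j^\pm\in X^\pm$ of degrees $\pm u_j-k$, with $u_j>0$, and no other singularities. Here either $j=1$, or $j\in\{1,2\}$; a point of degree zero is just a regular point. Identifying $q_j^+$ with $q_j^-$ gives a pointed curve $X_0$ of genus $g$, which we assume to be stable. Let $M$ be the least common multiple of the $u_j$.

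The next lemma is a special case of the smoothing results of \cite{BCGGM,CMZ}. Since the exact exponent $M$ matters to us, we include a proof, in the spirit of \cite{HS}.

\begin{lemma}\label{glue}
There is a holomorphic family $(X_t,\omega_t)$ in $\cH^k(\mu)$ over a punctured disc, with limit $X_0$, such that $\omega_t\to\omega^+$ on $X^+$ and $t^{-M}\omega_t\to\omega^-$ on $X^-$. Moreover:
\begin{enumerate}
\item $M\delta_I\in Mon$ for the component containing the family.
\item Closed curves in $X^\pm$ keep their winding numbers. If there are two nodes, let $\alpha$ be the core of the first neck and $\beta$ a simple closed curve crossing each neck once. Then $w(\alpha)=\pm u_1$, and the family can be chosen so that $w(\beta)$ has any given value modulo $u_1$.
\item If $g\geq2$ and the family lies in a hyperelliptic component, then $X_0$ has an involution acting as $-1$ on homology and preserving $X^\pm$ and $\dv\omega^\pm$. If there are two nodes, then $u_1=u_2$.
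\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the product of the local deformation spaces of the pointed curves $X^\pm$, and choose coordinates $z_j^\pm$ at $q_j^\pm$ over $B$. Plumb the nodes by $z_j^+z_j^-=c_jt^{M/u_j}$, with $c_j\in\C^*$. This gives a family of curves with parameters $(b,c,t)$, $b\in B$. Let $D$ be the Cartier divisor with equation $1$ on the $X^+$ side, $t^M$ on the $X^-$ side, and $(z_j^+)^{u_j}$ in the $j$-th neck. Let $K$ be the relative dualizing sheaf, and put $\mathcal L=K^k(-\sum m_ip_i-D)$. In the $j$-th neck, $\mathcal L$ is generated by
\begin{equation}\label{neck}
(z_j^+)^{u_j}\Big(\frac{dz_j^+}{z_j^+}\Big)^k=(-1)^kc_j^{u_j}\,t^M(z_j^-)^{-u_j}\Big(\frac{dz_j^-}{z_j^-}\Big)^k .
\end{equation}
On $X_0$, the sections $\omega^+$ and $t^M\omega^-$ trivialize $\mathcal L$ on $X^+$ and $X^-$. By \eqref{neck}, they agree at the $j$-th node for exactly one value of $c_j^{u_j}$. Choose the $c_j$ accordingly, so that $\mathcal L$ is trivial on $X_0$.

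The bundle $\mathcal L$ defines a section of the relative generalized Jacobian. We claim that its restriction to $t=0$ is transverse to the zero section at our point. The Jacobian of $X_0$ is an extension of $\mathrm{Jac}(X^+)\times\mathrm{Jac}(X^-)$ by a torus of dimension $0$ or $1$. The directions of $B$ map onto the tangent space of the compact part, by Schmitt's result. When there are two nodes, the direction of $c_1$ spans the torus. This proves the claim. The implicit function theorem gives an arc $(b(t),c(t),t)$ over which $\mathcal L$ is trivial. A trivializing section, suitably scaled, is the required $\omega_t$.

(1) Choose tangent vectors $v_i$ that extend to $t=0$. Then $A_i(v_i)$ has order $M$ at $t=0$ if $i\in I$, and order $0$ otherwise. Apply Lemma~\ref{loops}.

(2) The first claim follows from the convergence. In a small neck, $\omega_t$ is \eqref{neck} times an almost constant function, so $w(\alpha)=\pm u_1$. We are free to multiply $c_1$ by $e^{2\pi\imath/u_1}$. Keep the arcs of $\beta$ in $X^\pm$ fixed. Its arc in the first neck then turns by an additional angle $2\pi/u_1$ around the core, which changes $w(\beta)$ by $\pm1$.

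(3) The hyperelliptic involutions extend to the stable limit, and act as $-1$ on its homology. They send $\omega_t$ to $\pm\omega_t$, and $\omega_t$ tends to zero on $X^-$ but not on $X^+$. So the limit preserves each of $X^\pm$ and sends $\omega^\pm$ to itself up to sign. If there are two nodes, it reverses the loop of the dual graph, so it exchanges them.
\end{proof}

\subsection{Realizing the moves in a given component}
In this subsection $\cC$ is primitive and nonhyperelliptic. We assume either that $g=1$, or that $g\geq2$, $k\geq2$ and the stratum is not sporadic.

If $g=1$, let $r$ be the rotation number. If $g\geq2$, let $r=2$ when $k$ is odd and all the $m_i$ are even, and $r=1$ otherwise. In every case $r$ divides the $m_i$ and is prime to $k$. So $r$ is prime to each $\kappa_i$, and is invertible on $G$. Put $s_i=m_i/r$ and $s_I=m_I/r$.

For $|I|=1$, the degeneration used below is the reverse of bubbling a handle \cite{KZ,CG}; it is called a split in \cite{AA}. We apply it to arbitrary sets of singularities.

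\begin{proposition}\label{move}
Let $I$ be a nonempty proper subset, and suppose that $s_I=a+b$ with $a,b$ positive integers. If $g\geq2$, assume the following.
\begin{itemize}
\item[(E)] The list $\nu=(ra-k,\ rb-k,\ (m_j)_{j\notin I})$, with its zero entries deleted, is not one of the exceptions in Corollary~\ref{exist}.
\item[(H)] Either $a\neq b$, or the stratum has no hyperelliptic component whose orbits are $I$ and $I^c$.
\end{itemize}
Then $\lcm(a,b)\,\delta_I=0$. Condition \textup{(H)} is not needed if $k=3$ and $\mu$ is $(4,2)$ or $(2,2,2)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{glue} with $u_1=ra$ and $u_2=rb$. Take for $X^-$ a sphere, and for $X^+$ a surface of genus $g-1$ with degrees $\nu$. If $g\geq2$, (E) allows us to take $X^+$ primitive. By Lemma~\ref{glue}(1) and the invertibility of $r$, it is enough to place the family in $\cC$.

If $g=1$, choose $w(\beta)\equiv r\pmod{u_1}$. The rotation number is then $r$, and Theorem~\ref{cc1} applies.

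Let $g\geq2$. If $r=1$, choose $w(\beta)\equiv1\pmod{u_1}$. Then $w(\alpha)$ and $w(\beta)$ are coprime, so $\omega_t$ is primitive. If $r=2$, both choices $w(\beta)\equiv1$ and $w(\beta)\equiv2$ give primitive differentials, because $k$ is odd. Complete $(\alpha,\beta)$ to a symplectic basis by curves in $X^+$. As $w(\alpha)$ is even, the two choices have different Arf invariants, and we take that of $\cC$. By (H) and Lemma~\ref{glue}(3), the family is not in a hyperelliptic component. So it lies in $\cC$ by Theorem~\ref{cc2}.

In the two cubic strata, $\cC$ is the only primitive nonhyperelliptic component. The differentials \eqref{hypform} with orbits $I$ and $I^c$ all have the same Arf invariant, and it suffices to choose the other value.
\end{proof}

When the proposition applies, we say that $a$ is \emph{allowed} for $I$.

\begin{corollary}\label{RI}
Suppose that $s_I\geq2$, that $a=1$ is allowed for $I$, and that $a=2$ is allowed if $s_I\geq4$. Then $(R_I)$ holds.
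\end{corollary}

\begin{proof}
Let $s=s_I$. The element $\delta_I$ is killed by $s-1$, and also by $\lcm(2,s-2)$ if $s\geq4$. So $\delta_I=0$ for even $s$, and $2\delta_I=0$ for odd $s$. If $r$ is odd, $s$ has the parity of $m_I$. If $r$ is even, $2$ is invertible on $G$.
\end{proof}

\section{Positive genus}\label{pos}

\subsection{Two invariants}\label{inv}
We first give an algebraic counterpart, for every odd $k$, of Boissy's invariant $Sp$. Let $k=2h+1$, and suppose that the set $P$ of singularities of odd degree is nonempty. Its cardinality is even. Put
\[
L=K^{-h}\Big(\sum_i\lceil m_i/2\rceil\, p_i\Big).
\]
The map $\sigma\otimes\sigma'\mapsto\sigma\sigma'\omega$ identifies $L^2$ with $K(P)$. So $V=\bigoplus_{p\in P}L|_p$ carries the nondegenerate quadratic form $\sum_p\res_p(\sigma^2\omega)$. A frame $(\partial_z,\lambda)$ at $p_i\in P$ singles out the unit vector
\[
\epsilon_i=e^{-\pi\imath\lambda}z^{-(m_i+1)/2}dz^{-h}\in L|_{p_i},
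\]
and $\delta_i$ changes its sign.

Fix a partition of $P$ into ordered pairs $(p_i,p_j)$. For each pair, glue $p_i$ to $p_j$ and $\epsilon_i$ to $\imath\epsilon_j$. We obtain a square root $\widehat L$ of the dualizing sheaf of a nodal curve, and we set $Sp=h^0(\widehat L)\bmod 2$.

\begin{lemma}\label{Sp}
The function $Sp$ is locally constant on $\fr$, and $\delta_i$ changes it if and only if $m_i$ is odd. In particular $|G|\geq2$.
\end{lemma}

\begin{proof}
The parity of a square root of the dualizing sheaf is constant in families of nodal curves \cite{M,H}. The image $W$ of $H^0(L)$ in $V$ is isotropic by the residue theorem. By Serre duality its dimension is $h^0(L)-h^1(L)=|P|/2$. The span $U$ of the vectors $\epsilon_i+\imath\epsilon_j$ is also maximal isotropic, and
\[
h^0(\widehat L)=h^0(L(-P))+\dim(W\cap U).
\]
If $m_i$ is odd, $\delta_i$ moves $U$ by a reflection. This exchanges the two families of maximal isotropic subspaces, so it changes the parity of $\dim(W\cap U)$. The frames at even singularities play no role.
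\end{proof}

Now let $\mu$ be one of the nine lists in (A), let $\cC$ be primitive and nonhyperelliptic, and put $d=k+1$. Exactly two zeroes, which we call $p_1$ and $p_2$, have degree congruent to $1$ modulo $d$. The other zeroes have degree divisible by $d$. The divisor $D=\sum_{m_i>0}\lfloor m_i/d\rfloor p_i$ has degree $g-1$, so there is a nonzero holomorphic one-form $\eta$ with $\dv\eta\geq D$. The one-form
\[
\theta=\eta^{k+1}/\omega
\]
has at most simple poles at $p_1$ and $p_2$, and no other poles.

Suppose that one of the two residues of $\theta$ vanishes. Then both do, and $\dv\eta\geq D+p_1+p_2$. This forces $g=3$, $k=2$ and $K\sim D+p_1+p_2$. Since $2K\sim3D+p_1+p_2$, we get $D\sim p_1+p_2$. If $D=p_1+p_2$, then $\omega$ is a multiple of $\eta^2$, which is excluded. Otherwise $X$ is hyperelliptic and $\dv\omega$ is invariant under the involution. This happens at most on a proper closed subvariety of $\cC$, and removing it does not affect components.

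So we may assume that the residues are nonzero for every such $\eta$. Then $\eta$ is unique up to a scalar, since otherwise we could choose it with an additional zero at $p_1$. For $i=1,2$, represent the frame at $p_i$ by $(\partial_z,0)$, and write $\eta=(\eta_i+O(z))z^{(m_i-1)/d}dz$. We set $\Psi=\eta_1/\eta_2$.

\begin{lemma}\label{Psi}
We have $\Psi^{k+1}=-1$, and $\delta_1$ multiplies $\Psi$ by a primitive $(k+1)$-th root of unity. In particular $|G|\geq k+1$ in case \textup{(A)}.
\end{lemma}

\begin{proof}
The residues of $\theta$ are $\eta_1^d$ and $\eta_2^d$, and their sum is zero. So $\Psi^d=-1$, and the continuous function $\Psi$ is locally constant. The map $\delta_1$ replaces $(v,0)$ by $(e^{-2\pi\imath/\kappa_1}v,0)$. Since $\eta_1$ is homogeneous of degree $(m_1-1)/d+1=\kappa_1/d$ in $v$, it is multiplied by $e^{-2\pi\imath/d}$.
\end{proof}

\begin{remark}
Replacing $m_1,m_2$ by the single entry $\kappa_1+\kappa_2$ turns each list in (A) into that of a sporadic stratum of genus $g+1$.
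\end{remark}

\subsection{Proof of Theorem~\ref{MT}}
By Lemmas~\ref{Sp} and~\ref{Psi}, only upper bounds on $G$ are needed outside case (B). We must show that $|G|\leq k+1$ in case (A). Elsewhere we must show that $|G|\leq2$, and that $G=0$ if $k$ is even or all the $m_i$ are even.

\medskip
\emph{Case 1: genus one.}
Here $s_{I^c}=-s_I$, so Corollary~\ref{RI} gives $(R_I)$ whenever $|s_I|\geq2$.

We first show that $2\delta_i=0$ for all $i$. This is clear if $|s_i|\geq2$. Suppose that $s_i=1$; the case $s_i=-1$ is symmetric. Let $I$ be the set of the other zeroes. If $s_I\geq2$, use $(R_I)$ and $(R_{I\cup\{i\}})$. If not, then $\omega=f^rdz^k$ with $f$ of degree at most two. Degree one is impossible, and degree two makes $\cC$ hyperelliptic.

Thus $2G=0$, and $G=0$ if $r$ is even. Let $r$ be odd. Then $(R_{\{i\}})$ holds for all $i$. By Lemma~\ref{enough}, it remains to prove that $\delta_i=\delta_j$ when $k$, $s_i$ and $s_j$ are odd.

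If $s_i+s_j\neq0$, this is $(R_{\{i,j\}})$. Let $s_i+s_j=0$. If a set $T$ of the remaining indices has $s_T$ even and nonzero, use $(R_T)$ and $(R_{T\cup\{i,j\}})$. Otherwise the remaining $s_l$ are odd and any two of them are opposite. So either $n=2$, and we use $\rho$, or $n=4$ and the remaining values are $s_l,-s_l$. If $s_l\neq\pm s_i$, then $\delta_i=\delta_l=\delta_j$.

We are left with $\mu=(m,m,-m,-m)$, where $m>r$ because $\cC$ is not hyperelliptic. Apply Lemma~\ref{glue} with one node, $u_1=k$ and $I=\{i,j\}$. Take for $X^-$ a sphere with degrees $(m,-m,-2k)$, and for $X^+$ a torus with degrees $(m,-m,0)$ and rotation number $r$. The family has rotation number $r$, so $k(\delta_i+\delta_j)=0$. Since $k$ is odd, $\delta_i=\delta_j$.

\medskip
In Cases 2, 3 and 4, we assume that $g\geq2$, $k\geq2$ and the stratum is not sporadic.

\medskip
\emph{Case 2: $r=2$.}
Condition (E) always holds, because $\nu$ has at least three nonzero entries. We may assume $n\geq2$. Fix $i$, and consider the values of $s$ on $\{i\}$ and on its complement. Their sum is $k(g-1)$, with $k\geq3$ odd. If one of them is $3$ or at least $5$, Corollary~\ref{RI} gives $\delta_i=0$. The other possibilities are:
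\[
\begin{array}{c|cccc}
(k,g)&(3,2)&(5,2)&(3,3)&(3,2)\\ \hline
\text{values of }s&4,\,-1&4,\,1&4,\,2&2,\,1\\
\kappa_i&11\text{ or }1&13\text{ or }7&11\text{ or }7&7\text{ or }5
\end{array}
\]
In the first three columns, $(a,b)=(1,3)$ gives $3\delta_i=0$, hence $\delta_i=0$. In the last one, take $a=b=1$. Condition (H) can fail only for $\mu=(4,2)$ or $(2,2,2)$, where it is not needed. So $G=0$.

\medskip
\emph{Case 3: $r=1$ and $(k,g)\notin\{(3,2),(2,3),(2,2)\}$.}
Condition (E) holds for $a\leq2$. Indeed, $\nu$ has an entry $\leq-2$ if $k\geq4$, and has sum at least $6$ otherwise. Replacing $I$ by its complement, we may assume $m_I\geq k(g-1)$. If $k(g-1)\geq5$, then all the $(R_I)$ hold, and Lemma~\ref{enough} applies.

There remains $(k,g)=(4,2)$. There $(R_{\{i\}})$ holds if $m_i\neq4$. If $m_i=4$, then $3\delta_i=0$ and $\kappa_i=8$. So $G=0$.

\medskip
\emph{Case 4: $r=1$ and $(k,g)\in\{(3,2),(2,3),(2,2)\}$.}
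We describe a set of singularities by its list of degrees. When checking the conditions of Proposition~\ref{move}, we again take $I$ proper with $m_I\geq k(g-1)$.

Let $(k,g)=(3,2)$. Then $a=1$ is always allowed. For $m_I\geq5$, $a=2$ is allowed unless $I^c=(1)$. So $(R_I)$ holds, except that we only get $3\delta_I=0$ if $m_I=4$, and $4\delta_I=0$ if $I^c=(1)$. Points of degree $2$ and $4$ have $\kappa_i=5$ and $7$. It follows that $\delta_i=0$ for all even $m_i$, and that $4G=0$. Therefore $(R_I)$ holds for any set $I$, unless $I$ or $I^c$ is $(1)$.

In particular $\delta_i+\delta_j=0$ for any two odd singularities. If there are more than two of these, then $|G|\leq2$. Suppose that there are exactly two, $p_1$ and $p_2$. Then $G$ is generated by $\delta_1$, so $|G|\leq4$. If $2\delta_1\neq0$, then $(R_{\{1\}\cup T})$ fails for every set $T$ of even singularities. So for each $T$, either $T$ is empty and $m_1=1$, or $T$ contains all the even singularities and $m_2=1$. This leaves only $(5,1)$ and $(4,1,1)$.

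Let $(k,g)=(2,3)$. Then $a=1$ is always allowed. For $m_I\geq5$, $a=2$ is allowed unless $I^c$ is $(3)$ or $(1)$. If $I^c=(3)$, then $\delta_I$ is killed by $4$ and by $5$, so it vanishes. If $I^c=(1)$ or $m_I=4$, then $3\delta_I=0$. In this genus, call a set \emph{special} if it is $(1)$ or has total degree $4$.

Let $(k,g)=(2,2)$. For $a\leq2$, condition (H) matters only if $m_I$ is $2$ or $4$. If $m_I=4$, then $m_{I^c}=0$ and $I^c$ is not an orbit. If $m_I=2$ and (H) fails, then $\mu$ is $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$, which Theorem~\ref{cc2} excludes. Condition (E) can fail only if $I^c$ is $(-1)$, $(1)$ or $(1,-1)$. In the first two situations, $\kappa=1$ and $\kappa=3$ give $\delta_I=0$ and $3\delta_I=0$. In the third, $a=1$ is allowed and gives $3\delta_I=0$. In this genus, call a set \emph{special} if it is $(1)$ or $(1,-1)$.

So for $k=2$ and $g\in\{2,3\}$, the relation $(R_I)$ holds unless $I$ or $I^c$ is special, in which case $3\delta_I=0$. By Lemma~\ref{enough}, $3G=0$. Suppose that $\chi:G\to\Z/3\Z$ is a nonzero homomorphism, and let $J=\{i:\chi(\delta_i)\neq0\}$. Then $|J|\geq2$, because $\rho=0$. For $i\in J$ we have $3\mid\kappa_i$, so $m_i\equiv1\pmod3$. Neither a special set nor its complement has total degree $2$ modulo $3$. Hence $\chi(\delta_i+\delta_j)=0$ for distinct $i,j\in J$, which forces $|J|=2$. Say $J=\{1,2\}$. Then:
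\begin{center}
for each partition $T\sqcup T'=\{3,\dots,n\}$, one of $\{1\}\cup T$, $\{2\}\cup T'$ is special.
\end{center}
We now list the solutions.
\begin{itemize}
\item Let $g=3$. If $n=2$, we get $(7,1)$ and $(4,4)$. If $n\geq3$, taking $T$ or $T'$ empty gives $m_1,m_2\in\{1,4\}$. For $n=3$ this gives $(4,1,3)$ and $(1,1,6)$. For $n\geq4$, taking $T$ or $T'$ equal to $\{l\}$ gives $m_1+m_l=m_2+m_l=4$ for all $l\geq3$. Hence $\mu=(1,1,3,3)$.
\item Let $g=2$. The congruences exclude $n=2$. If $n=3$, we get $(4,1,-1)$, or $(1,1,2)$, which is excluded. If $n\geq4$, taking $T$ or $T'$ empty gives $m_1=m_2=1$. For $n=4$, the choice $T=\{3\}$ gives $(1,1,3,-1)$. For $n\geq5$, the choice $T=\{l\}$ gives $m_l=-1$ for all $l\geq3$, contradicting $\sum m_i=4$.
\end{itemize}
These are the quadratic lists in (A). In each of them only two of the $\kappa_i$ are divisible by $3$, so $3G=0$ and $\rho=0$ give $|G|\leq3$.

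\medskip
\emph{Case 5: sporadic strata.}
We must show that $G=0$. We use the genus one curves through which Chen and M\"oller \cite{CM} described the sporadic quadratic components; the cubic components were constructed in \cite{AA}, building on that work.

Let $S$ be the plane if $g=3$, and a smooth quadric surface if $g=4$. Let $H$ be the hyperplane class. Suppose that $X=\{F=0\}\subset S$ is canonically embedded, so that $F$ has degree $4$ or $3$ respectively. Let $\Omega_F$ be the Poincar\'e residue, which generates $K_X(-H)$. If $\omega$ has no pole, then $\omega=E\,\Omega_F^k$ for a unique form $E$ of degree $k$ on $S$. If $\omega$ has a simple pole, choose a line $\{Y=0\}$ through it, transverse to $X$ and avoiding the zeroes. Then $\omega=(E/Y)\,\Omega_F^2$ for a unique cubic form $E$.

Let $\mathcal U$ be the set of differentials (with a line, if there is a pole) that have such a description with $\{E=0\}$ smooth. It is Zariski open, so its part over each component is connected or empty. The curve $\{E=0\}$ has genus one. Write the divisor of zeroes of $\omega$ as $(k+1)D$. Then $X$ cuts on $\{E=0\}$ the divisor $(k+1)D$, plus the line section $\{Y=0\}$ if there is a pole. So $D-H$ is a torsion class on $\{E=0\}$. Its order divides $k+1$ and is locally constant on $\mathcal U$.

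Conversely, fix a divisor of the integer $k+1$. On a smooth curve $\{E=0\}$, choose distinct points $p_i$ such that $D=\sum_{m_i>0}\frac{m_i}{k+1}p_i$ differs from $H$ by a class of that order. If there is a pole, choose also a general $Y$. Since $H^1(S,H)=0$, some form $F_0$ cuts the required divisor on $\{E=0\}$. Consider
\[
F=F_0+EZ,\qquad Z\text{ a linear form}.
\]
For general $Z$ the curve $\{F=0\}$ is smooth. This follows from Bertini's theorem away from the base points, and from the smoothness of $\{E=0\}$ at them. We thus obtain a connected family in $\mathcal U$. Its curves are not hyperelliptic. Its differentials are primitive, because either there is a simple pole or $E$ is not a power of a linear form.

Different orders give different components. The integer $k+1$ has two divisors if $k=2$, and three if $k=3$. By the count in Theorem~\ref{cc2}(4), $\cC$ contains one of these families.

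Near a zero $p_i$, take coordinates $(z,e)$ on $S$, where $e$ is a local expression of $E$. Then
\[
F=z^{m_i}\phi(z)+e\,\big(\xi_i+O(z,e)\big),\qquad\phi(0)\neq0.
\]
Here $\phi$ does not depend on $Z$, and $\xi_i$ is $Z(p_i)$ plus a constant. On $X$ we have $e\sim-\phi(0)z^{m_i}/\xi_i$, and $\Omega_F$ is $dz/\partial_eF$ up to a fixed unit. Hence
\[
A_i(\partial_z)=\text{const}\cdot\xi_i^{-k-1}.
\]
The hyperplanes $\{\xi_i=0\}$ in the space of forms $Z$ are distinct. A small general loop around one of them gives $(k+1)\delta_i=0$. The pole, if any, has $\kappa=1$ and does not contribute. As $\kappa_i\equiv-1\pmod{k+1}$, we conclude that $G=0$.

\medskip
\emph{Case 6: $k=1$ and $g\geq2$.}
Theorem~\ref{boissy} computes the quotient $\overline G$ of $G$ by the $\delta_i$ with $m_i=-1$. So we may assume that $p_1$ is a simple pole.

Suppose that we are not in case (B). Then $\overline G=0$. There is no hyperelliptic component, so the stratum is connected by Theorem~\ref{cc2}. Let $T$ be a set of poles with $m_T\leq-2$. Apply Lemma~\ref{glue} with $I=T^c$, with $X^+$ a sphere, and with any $u_1+u_2=-m_T$. The surface $X^-$ exists by Theorems~\ref{cc1} and~\ref{cc2}, since it has poles that are not simple. The computation in Corollary~\ref{RI} now gives $(R_T)$.

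Applying this to the set of all poles, with and without $p_1$, gives $2\delta_1=0$. Applying it to pairs gives $\delta_1+\delta_j=0$ for every other simple pole $p_j$. Hence $|G|\leq2$.

In case (B), let $p_1,p_2$ be the poles. We obtain them by breaking up a double pole, as in \cite{B3}. That is, apply Lemma~\ref{glue} with one node, $u_1=1$ and $X^+=(\PP^1,dz/z)$. Take for $X^-$ a general element of a nonhyperelliptic component of $\cH^1(-2,m_3,\dots,m_n)$. By Lemma~\ref{glue}(3), the family is not in a hyperelliptic component. If the zeroes are even, the invariant of Theorem~\ref{cc2}(3) is the Arf invariant of $X^-$ plus a constant coming from $X^+$. So by Theorem~\ref{cc2}, we can choose $X^-$ so that the family lies in $\cC$. This gives $\delta_1+\delta_2=0$.

The two residues are opposite, so $\lambda_1-\lambda_2$ is locally constant. This defines a homomorphism $G\to\Z$ with $\delta_1\mapsto1$. Therefore $G\cong\Z\times\overline G$, and Theorem~\ref{boissy} gives the stated group. If there is an odd zero $p_j$, then $\delta_j$ preserves $\lambda_1-\lambda_2$ and changes $Sp$. So the two invariants separate the components.\qed

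\subsection{Hyperelliptic components}

\begin{theorem}\label{th:hyp}
Let $\cC$ be a primitive hyperelliptic component. Then
\[
G\cong\prod_{\{p_i,p_j\}}\Z/\kappa_i\Z,
\]
where the product is over the pairs of singularities exchanged by $\iota$.
\end{theorem}

\begin{proof}
Since $\iota^*\omega=(-1)^k\omega$, the map $(v,\lambda)\mapsto(\iota_*v,\lambda+k/2)$ identifies the frames at two exchanged points, continuously in families. So elements of $Mon$ have equal coordinates at these points. It remains to prove that $\delta_O=0$ for each orbit $O$. If there is one orbit, then $\delta_O=\rho$. Otherwise there are two, $O$ and $O'$, and $\delta_O=-\delta_{O'}$.

In \eqref{hypform}, bring a root of $f$ other than $x_O,x_{O'}$ close to $x_O$, and turn it around $x_O$. This does not affect the frames at $O'$.

If $O$ is a pair, use the coordinate $x-x_O$ and make two turns. The leading coefficient of $\omega$ is a constant times $y^{-k}$, and $y$ makes one turn. So $k\delta_O=0$. Here $\kappa=e_O+k$.

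If $O$ is a single point, use the coordinate $y$ and make one turn. The leading coefficient is a constant times $f'(x_O)^{-e_O-k}$. So $(e_O+k)\delta_O=0$. Here $\kappa=2e_O+k$.

In both situations $\delta_O$ is killed by $k$ and $e_O$. By symmetry it is also killed by $e_{O'}$. Primitivity gives $\gcd(k,e_O,e_{O'})=1$, so $\delta_O=0$.
\end{proof}

\section{Zero genus}\label{zero}

The elements $\tau_{ij}$ below are those of \cite{B3}.

\begin{lemma}
In genus zero, $Mon$ is generated by $\rho$ and the elements $\tau_{ij}=m_j\delta_i+m_i\delta_j$, $i<j$.
\end{lemma}

\begin{proof}
Write $\omega=c\prod_i(z-p_i)^{m_i}dz^k$, with $c\in\C^*$ and distinct $p_i\in\C$. The space of these parameters maps submersively onto the stratum. The choices of the coordinate $z$ form a connected open subset of $PGL_2(\C)$, so every loop in the stratum is homotopic to the image of a loop of parameters. The first homology of the parameter space is generated by a turn of $c$ and by the meridians of the diagonals $p_i=p_j$. Since $A_i(\partial_z)=c\prod_{j\neq i}(p_i-p_j)^{m_j}$, these give $\rho$ and the $\tau_{ij}$.
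\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT0}]
Primitivity means that $\gcd(k,m_1,\dots,m_n)=1$. The group $G$ is finitely generated, so it is enough to compute its localization $G_\ell$ at each prime $\ell$. Let $J=\{i:\ell\mid\kappa_i\}$. Then $\delta_i=0$ in $G_\ell$ for $i\notin J$. Note that $\ell\mid N_{ij}$ implies $\ell\nmid k$ and $J=\{i,j\}$.

If $\ell\mid k$, choose $j$ with $\ell\nmid m_j$. Then $j\notin J$, and $\tau_{ij}$ kills every other $\delta_i$. So $G_\ell=0$.

Let $\ell\nmid k$. For $i\in J$ the integer $m_i$ is a unit, and we put $\gamma_i=\delta_i/m_i$. Since $m_i\gamma_i=-k\gamma_i$, the relations become
\[
\kappa_i\gamma_i=0,\qquad m_l\gamma_i=0,\qquad\gamma_i+\gamma_j=0,\qquad\sum_{i\in J}\gamma_i=0,
\]
for distinct $i,j\in J$ and $l\notin J$.

If $|J|\leq1$, then $G_\ell=0$. If $J=\{i,j\}$, then $G_\ell$ is the localization of $\Z/N_{ij}\Z$. If $|J|\geq3$, all the $\gamma_i$ are equal and killed by $2$, so $G_\ell=0$ unless $\ell=2$. In that last case $k$ is odd, and $J$ is the set of odd singularities, which has even cardinality. The remaining relations are then automatic, and $G_2=\Z/2\Z$.
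\end{proof}

\begin{remark}
The component of a given framed sphere is easy to find. Logarithms of $c$ and of the $p_i-p_j$, $i<j$, determine a reference frame through the formula for $A_i(\partial_z)$, with the convention $\log(-1)=\pi\imath$. All reference frames lie in one component. So the class in $G$ of the difference with any of them is a complete invariant.
\end{remark}

\section{Powers and partially marked surfaces}\label{partial}

Every component $\cC$ of a stratum of $k$-differentials consists of the $d$-th powers of the elements of a primitive component $\cC'$ of a stratum of $(k/d)$-differentials, for some $d\mid k$. The next statement therefore completes the classification.

\begin{proposition}\label{powers}
There is an exact sequence
\[
0\to G(\cC')\to G(\cC)\to(\Z/d\Z)^{n-1}\to0 .
\]
\end{proposition}

\begin{proof}
Raising a family to the $d$-th power multiplies its vector of degrees by $d$. Conversely, a loop in $\cC$ lifts to a path from some $\eta\in\cC'$ to $e^{2\pi\imath j/d}\eta$. Closing this path by a rotation changes the vector of the loop by $-j\rho$. Hence $\Lambda(\cC)=d\Lambda(\cC')+\Z\rho$.

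Now $\Z\rho\cap d\Z^n=d\Z\rho$ is contained in $d\Lambda(\cC')$. So multiplication by $d$ embeds $G(\cC')$ in $G(\cC)$, with cokernel $\Z^n/(d\Z^n+\Z\rho)$.
\end{proof}

Finally, suppose that only some singularities are framed. The resulting space is a quotient of $\fr$, and its components are indexed by the quotient of $G$ by the $\delta_i$ of the unframed singularities. Leaving the poles of order $k$ unframed gives the space of $k$-differentials with marked separatrices only. The invariants of Section~\ref{inv} give the following.

\begin{corollary}
Let $\cC$ be as in Theorem~\ref{MT}, outside case \textup{(B)}, and frame any subset of the singularities. The resulting space is connected, with the following exceptions.
\begin{itemize}
\item In case \textup{(A)}, it has $k+1$ components if both zeroes of degree congruent to $1$ modulo $k+1$ are framed.
\item Outside case \textup{(A)}, it has two components if $k$ is odd, there are singularities of odd degree, and all of these are framed.
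\end{itemize}
\end{corollary}

\end{document}
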